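# Moduli of logarithmic morphisms: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wise's theorem asserts that logarithmic morphisms from a proper, flat, geometrically reduced, integral family are parameterized by a logarithmic algebraic space, relative to the underlying morphisms. We show that this is false as stated: one more hypothesis is needed. That hypothesis is automatic for log flat families and holds in Wise's applications. We prove the corrected theorem by a short construction of charts, which also determines exactly when the original conclusion holds.

## 1. Introduction

Log schemes are fine, and a *log algebraic space* is an algebraic space with a fine log structure. Monoids are written additively, $\overline M=M/\mathcal O^*$, and $\underline X$ is the space underlying $X$. Let $\pi:X\to S$ be a morphism of log algebraic spaces satisfying:

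> **(W)** $\pi$ is integral, and $\underline\pi$ is proper, flat and of finite presentation, with geometrically reduced fibres.

Let $Y$ be a stack with a fine log structure over $S$, not necessarily algebraic. On log schemes over $S$ there is a forgetful morphism
$$\Phi:\operatorname{Hom}_{\mathrm{LogSch}/S}(X,Y)\longrightarrow \operatorname{Hom}_{\mathrm{LogSch}/S}(\underline X,\underline Y).$$

### Previous results

Moduli of maps from log curves were constructed by Chen [C], Abramovich–Chen [AC] and Gross–Siebert [GS], under restrictions on the log structure of $Y$. Maps from the standard log point were treated in [ACGM].

The general statement is Wise's [Wi, Theorem 1.1]: *under* (W), *the morphism $\Phi$ is representable by log algebraic spaces.* His argument is the only one I know in this generality. It works over Olsson's stack of log structures [Ol] and constructs local minimal objects. It globalizes them with a left adjoint to pullback of étale sheaves, verifies Gillam's criterion [G], and finally shows that minimal objects have no automorphisms.

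### New results

**The statement just quoted is false**, so it cannot be proved verbatim. Here is the missing hypothesis.

At a geometric point $x$ of $X$, call $p\in\overline M_{X,x}$ *primitive* if it cannot be written as $a+p'$ with $0\ne a\in\overline M_{S,\pi(x)}$ and $p'\in\overline M_{X,x}$. For $U\to X$ étale and $p\in\overline M_X(U)$, let $\operatorname{Prim}(p)\subset U$ be the set of points where $p$ is primitive. We use the same notation for its preimage under any base change.

> **(P)** For all such $U$ and $p$, every scheme $T$ over $\underline S$, and every open $O\subset U_T$, the image of $O\cap\operatorname{Prim}(p)$ in $T$ is open.

**Theorem A.** *Assume* (W).

1. *If* (P) *holds, then $\Phi$ is representable by log algebraic spaces locally of finite presentation.*
2. *Condition* (P) *is stable under base change. It holds if $\pi$ is log flat (for example, log smooth), if $M_S$ is trivial, or if $\underline S$ is the spectrum of a field.*
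3. *Even without* (P), *every fibre of $\Phi$ over a log scheme receives a representable log étale morphism from a log algebraic space which is a surjection of strict étale sheaves.*

**Theorem B.**

1. *There are $X,Y,S$ satisfying* (W), *with $\underline X=\underline Y=\underline S=\mathbb A^1$, for which $\Phi$ is not representable by log algebraic spaces.*
2. *If $\pi$ is integral and $\underline\pi$ is an isomorphism, then $\Phi$ is representable for every $Y$ if and only if* (P) *holds.*

Theorem A covers log curves and constant families of log points. It therefore gives what is needed for Wise's applications to logarithmic maps and evaluation spaces [Wi, Corollaries 1.1.2 and 1.1.3]. Moreover, Proposition 4.1 shows that, under (W) alone, our charts give a strict étale atlas of a fibre of $\Phi$ **whenever that fibre is representable**. So the construction reaches every true instance of the original statement.

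### The method

We evaluate a morphism along finitely many sections of $\underline X\to\underline S$. This gives logarithmic coordinates on the moduli functor. The relations that these coordinates satisfy near a given point define a monoid, and this monoid is a chart.

Sections 3 and 4 replace Sections 3–5 and Appendix B of [Wi]. They use no stack of log structures, minimal objects, quasi-logarithmic structures, left adjoint to pullback, or computation of automorphisms. The two substantial results we cite, (F1) and (F2) below, involve no log structures, and Wise uses both as well.

The use of primitive elements and of (F2) comes from [Wi]. Our chart is modelled on the basic monoid of [GS].

## 2. Preliminaries

Assume (W). We often give a sheaf or section and its pullbacks the same name. The structure map of a log structure is $\alpha$, and $\mathbb A_Q$ is the log scheme $\operatorname{Spec}\mathbb Z[Q]$.

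Since $\pi$ is integral, for every log scheme $T$ over $S$ we have [K, §4]
$$\underline{X_T}=\underline X\times_{\underline S}\underline T,\qquad \overline M_{X_T}=\overline M_X\oplus_{\overline M_S}\overline M_T .$$
For a morphism $M'\to M$ of integral log structures on one space,
$$M'=M\times_{\overline M}\overline M{}', \tag{2.1}$$
because both sides are $\mathcal O^*$-torsors over $\overline M{}'$. The same holds for the associated groups.

An *open subfunctor* of a sheaf $F$ on log schemes is specified by an open subset of $\underline T$ for each $T\to F$, compatibly with all pullbacks, strict or not.

### The fibres of $\Phi$

A point of the target of $\Phi$ is a log scheme $S'\to S$ together with an $\underline S$-morphism $f:\underline{X_{S'}}\to\underline Y$. Form the pushout of log structures $N=f^*M_Y\oplus_{M_S}M_{S'}$ on $X_{S'}$. It has finitely generated charts étale locally. It need not be integral, and we never use that property.

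Rename $S'$ as $S$. The fibre of $\Phi$ is then the strict étale sheaf
$$H(T)=\{\text{morphisms of log structures }\varphi:N|_{X_T}\to M_{X_T}\text{ under }M_S\}.$$

### Three facts about schemes

**(F1)** Along a proper flat morphism of finite presentation, the Weil restriction of a quasi-separated algebraic space locally of finite presentation is an algebraic space locally of finite presentation [HR, Theorem 1.3].

For the other two, let $U\to T$ be a flat, finitely presented morphism of schemes with geometrically reduced fibres.

**(F2)** Let $\Omega\subset U$ be open and let $\sigma:T\to\Omega$ be a section. The union of the connected components of the fibres of $\Omega$ that meet $\sigma$ is open, and its formation commutes with base change [EGA, 15.6.5], [R, Proposition 2.2.1].

The references take $\Omega$ finitely presented. To reduce to that case, take $T$ affine and exhaust $\Omega$ by quasi-compact opens containing $\sigma$. Each fibre of $\Omega$ is noetherian, so it lies in one of them.

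**(F3)** Let $t$ be a geometric point of $T$. Every nonempty open subset of $U_t$ meets a section of $U$ defined over an étale neighbourhood of $t$.

Indeed, the smooth points rational over the separable closure of the residue field of $T$ are dense in $U_t$, and they extend by Hensel's lemma.

### Two lemmas

The first is standard.

**Lemma 2.1.** *Let $A,B,A',B'$ be the stalks of $\overline M_S,\overline M_X,\overline M_T,\overline M_{X_T}$ at a geometric point of $X_T$.*

1. *The map $A'^{\rm gp}\to B'^{\rm gp}$ is injective, with cokernel $B^{\rm gp}/A^{\rm gp}$.*
2. *Every element of $B'$ is $p+a'$ with $p\in B$ primitive and $a'\in A'$.*
3. *If $p\in B$ is primitive, $a'\in A'^{\rm gp}$ and $p+a'\in B'$, then $a'\in A'$.*

*Proof.* First let $T=S$. Integrality means [K, 4.1] that whenever $a_1+b_1=a_2+b_2$ with $a_i\in A$ and $b_i\in B$, there are $a_3,a_4\in A$ and $d\in B$ with
$$b_1=a_3+d,\qquad b_2=a_4+d,\qquad a_1+a_3=a_2+a_4 .$$
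If $b_1$ is primitive, then $a_3=0$, so $a_1-a_2\in A$. This proves (3).

The monoids are sharp and $A\to B$ is local, so $0$ is primitive. If $a\in A^{\rm gp}$ maps to $0$, then (3) gives $\pm a\in A$, so $a=0$. This proves (1). For (2), subtract nonzero elements of $A$ as long as possible. The process stops by the ascending chain condition on ideals of $B$.

In general $B'=B\oplus_AA'$, so (1) and (2) follow. For (3), write $p+a'=b+a''$ with $b\in B$ and $a''\in A'$. Then $b=p+a$ and $a'=a+a''$ for some $a\in A^{\rm gp}$, and the first case gives $a\in A$. ∎

Put $C=\overline M_X^{\rm gp}/\overline M_S^{\rm gp}$. By (1), for every $T$ there is an exact sequence
$$0\to\pi^*M_T^{\rm gp}\to M_{X_T}^{\rm gp}\to C|_{X_T}\to0. \tag{2.2}$$

The second lemma is also known ([GS, Proposition 2.9], [Wi, §2]). We give a direct proof.

**Lemma 2.2.** *For a log scheme $T$ over $S$, the restriction $\underline H_T$ of $H$ to strict $T$-schemes is an algebraic space locally of finite presentation over $\underline T$.*

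*Proof.* Put $M=M_{X_T}$. On schemes over $\underline{X_T}$, the functor $\mathbf M:X'\mapsto\Gamma(X',M|_{X'})$ is a $\mathbb G_m$-torsor over the espace étalé of $\overline M$. So it is an algebraic space locally of finite presentation over $\underline{X_T}$. It is quasi-separated over $\underline{X_T}$ because the locus where two sections of $\overline M$ agree is constructible: in a chart, agreement at a point depends only on which generators are units there.

Let $Z(X')$ be the set of morphisms $N|_{X'}\to M|_{X'}$ under $M_S$. Étale locally on $X_T$, choose a finitely generated, hence finitely presented, chart $P\to N$. A point of $Z$ is then a tuple of points of $\mathbf M$, one for each generator of $P$, subject to finitely many equations in $\mathbf M$ or $\mathbb A^1$. These express the relations of $P$, compatibility with $\alpha$, and compatibility with the generators of a chart of $M_S$.

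Thus $Z$ is an algebraic space, quasi-separated and locally of finite presentation over $\underline{X_T}$. Its Weil restriction is $\underline H_T$, and (F1) applies. ∎

## 3. The charts

A *geometric point* of $H$ is an element $h\in H(t)$, where $t$ is a log scheme over $S$ and $\underline t$ is the spectrum of an algebraically closed field.

**Proposition 3.1.** *Let $h\in H(t)$ be a geometric point. After replacing $S$ by a strict étale neighbourhood of $t$, there are subfunctors*
$$V\subset F\subset H'\subset H$$
*containing $h$, with the following properties.*

- *$H'$ is open in $H$.*
- *$F$ is defined in $H'$ by finitely many conditions $b_{ij}(\varphi)\in M_T$, where $b_{ij}(\varphi)\in\Gamma(T,M_T^{\rm gp})$ is functorial in $\varphi\in H'(T)$.*
- *$V$ is open in $F$, and $V$ is a log algebraic space locally of finite presentation over $S$.*

*Proof.* We may assume that $S$ is affine with a fine chart $Q_0\to M_S$.

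**Step 1: coordinates.** Let $x$ be a closed point of $X_t$. Choose an affine étale neighbourhood $U\to X$ of $x$ and finitely many sections $n_j\in N(U)$ generating $\overline N|_U$. By Lemma 2.1(2), after shrinking $U$ there are sections $p_j\in M_X(U)$, primitive at $x$, with
$$\bar h(\bar n_j)\in\bar p_j+\overline M_t\quad\text{at }x .$$

For $\varphi\in H(T)$, let $\Omega(\varphi)\subset U_T$ be the open set where all the $\varphi(n_j)-p_j$ vanish in $C$. Its formation commutes with every base change, and $x\in\Omega(h)$.

The connected component of $x$ in $\Omega(h)$ is open. Choose finitely many points $x_i$ whose components cover $X_t$, and write $U_i,n_{ij},p_{ij},\Omega_i$ for their data. By (F3), after passing to an étale neighbourhood of $t$, there are sections $\sigma_i:\underline S\to\underline U_i$ with $\sigma_i(t)$ in the component of $x_i$.

Restrict to the open subfunctor of $H$ where each $\sigma_i$ lands in $\Omega_i(\varphi)$. Let
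$$O_i(\varphi)\subset\Omega_i(\varphi)$$
be the union of the connected components of the fibres that meet $\sigma_i$. By (F2) it is open and commutes with base change. Since $\pi$ is proper, the further condition that the $O_i(\varphi)$ cover $X_T$ is open. It defines an open subfunctor $H'$ containing $h$.

By (2.2), the section $\varphi(n_{ij})-p_{ij}$ lies in $\pi^*M_T^{\rm gp}$ on $O_i(\varphi)$. For $\varphi\in H'(T)$ we can therefore define
$$b_{ij}(\varphi)=\sigma_i^*\bigl(\varphi(n_{ij})-p_{ij}\bigr)\in\Gamma(T,M_T^{\rm gp}).$$
A section of $\pi^{-1}\overline M_T^{\rm gp}$ is constant on a connected geometric fibre. Hence
$$\bar\varphi(\bar n_{ij})=\bar p_{ij}+\bar b_{ij}(\varphi)\qquad\text{on }O_i(\varphi). \tag{3.1}$$
Evaluating at $x_i$ shows that $b_{ij}(h)\in M_t$.

**Step 2: relations.** Let $G=Q_0^{\rm gp}\oplus\bigoplus_{i,j}\mathbb Ze_{ij}$. Each $\varphi\in H'(T)$ defines a homomorphism
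$$\beta_\varphi:G\to\Gamma(T,M_T^{\rm gp}),\qquad e_{ij}\mapsto b_{ij}(\varphi),$$
extending the given map on $Q_0$.

Let $K\subset G$ be the subgroup of those $g$ for which $\bar\beta_\varphi(g)=0$ identically on some open subfunctor containing $h$. Replace $H'$ by the largest open subfunctor on which $\bar\beta_\varphi(K)=0$. This still contains $h$, because $K$ is finitely generated. Define $F\subset H'$ by the conditions $b_{ij}(\varphi)\in M_T$. Then $h\in F(t)$.

Let $Q\subset G$ be the fine monoid generated by $Q_0$, the $e_{ij}$ and $K$, and put
$$E=S\times_{\mathbb A_{Q_0}}\mathbb A_Q .$$
For $\varphi\in F(T)$, the map $\beta_\varphi$ sends $Q$ into $M_T$. This gives a morphism $F\to E$. Note that $K$ maps to zero in $\overline M_E$.

**Step 3: the space $V$.** For a log scheme $T$ over $E$, the set of lifts of $T\to E$ to $F$ is
$$F(T/E)=\{\varphi\in H'(T): b_{ij}(\varphi)=e_{ij}\text{ for all }i,j\}.$$
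Let $\underline F_T$ be the restriction of this functor to strict $T$-schemes. The equation $b_{ij}=e_{ij}$ says that $b_{ij}-e_{ij}$ lies in $\mathcal O^*$, which is an open condition, and that this unit equals $1$. By Lemma 2.2, $\underline F_T$ is therefore an algebraic space locally of finite presentation over $\underline T$.

Define $V$ to be $\underline F_E$ with the log structure pulled back from $E$. Write $T_0$ for $\underline T$ with the log structure pulled back from $E$. Then $\operatorname{Hom}_E(T,V)=F(T_0/E)$, and pullback along $T\to T_0$ defines $V\to F$.

*Claim. An element $\varphi\in F(T/E)$ has at most one preimage in $F(T_0/E)$. It has one exactly when there is a homomorphism $\theta:\overline N|_{X_T}\to\overline M_{X_{T_0}}$ under $\overline M_S$ such that*
$$\theta(\bar n_{ij})=\bar p_{ij}+\bar e_{ij}\qquad\text{on }O_i(\varphi),\text{ for all }i,j. \tag{3.2}$$

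If $\psi$ is a preimage, then $O_i(\psi)=O_i(\varphi)$, so $\bar\psi$ satisfies (3.2) by (3.1). The sections $\bar n_{ij}$ on the $O_i(\varphi)$ generate $\overline N|_{X_T}$, so (3.2) determines $\bar\psi$. By (2.1), $\varphi$ and $\bar\psi$ determine $\psi$.

Conversely, suppose $\theta$ exists. It lifts $\bar\varphi$, since it does so on generators by (3.1). By (2.1), the pair $(\varphi,\theta)$ defines a lift $\psi\in H(T_0)$ of $\varphi$. This lies in $H'(T_0)$ because $H'$ is open. Finally, $b_{ij}(\psi)$ and $e_{ij}$ agree both in $M_T^{\rm gp}$ and in $\overline M_{T_0}^{\rm gp}$, so they are equal. This proves the claim.

Thus $V\to F$ and $\underline F_{T_0}\to\underline F_T$ are monomorphisms. The existence of $\theta$ is a question about étale sheaves, so it is unaffected by nilpotent thickenings. Hence $\underline F_{T_0}\to\underline F_T$ is formally étale. It is also locally of finite presentation, so it is an open immersion.

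View $\varphi\in F(T/E)$ as a section of $\underline F_T$, and let $T^\circ\subset T$ be the preimage of the open subspace $\underline F_{T_0}$. For strict $g:T'\to T$, the element $g^*\varphi$ lies in $V$ exactly when $g$ factors through $T^\circ$. The criterion in the claim depends only on $\underline g$, so the same is true for every $g$. Therefore $V$ is open in $F$.

**Step 4: $V$ contains $h$.** We must construct $\theta$ for $\varphi=h$. Its values are prescribed on $Q_0$ and on the generators $\bar n_{ij}|_{O_i(h)}$. It suffices to check that these values satisfy the relations in each stalk. The target is integral, so we may check in the associated groups.

Let $y$ be a geometric point of $X_t$, and consider a relation
$$\sum_k a_k\bar n_k=\bar q\quad\text{in }\overline N{}^{\rm gp}_y,\qquad a_k\in\mathbb Z,\ q\in Q_0^{\rm gp}. \tag{3.3}$$
Here $n_k$ is the germ of some $n_{i_kj_k}$ at a lift $y_k\in O_{i_k}(h)$ of $y$. Define $p_k,b_k,e_k$ correspondingly.

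Applying $\bar h$ and (3.1) shows that $\sum a_k\bar p_k$ vanishes in $C_y$. So for some $q'\in Q_0^{\rm gp}$,
$$\sum_k a_k\bar p_k=\bar q'\quad\text{in }\overline M{}^{\rm gp}_{X,y}. \tag{3.4}$$
Choose an étale neighbourhood $U'\to X$ of $y$, with $X$-maps $U'\to U_{i_k}$ sending $y$ to $y_k$, on which (3.3) and (3.4) hold.

For any $\varphi\in H'(T)$, let $O(\varphi)\subset U'_T$ be the intersection of the preimages of the $O_{i_k}(\varphi)$. On $O(\varphi)$, equations (3.1), (3.3) and (3.4) give
$$\bar q=\bar q'+\sum_k a_k\bar b_k(\varphi).$$
By Lemma 2.1(1), this equation holds in $\overline M_T^{\rm gp}$ on the image of $O(\varphi)$ in $T$. These images are open by flatness and commute with base change. So they define an open subfunctor of $H'$, which contains $h$ because $y\in O(h)$.

By the definition of $K$, it follows that $q'-q+\sum a_ke_k\in K$. This element therefore vanishes in $\overline M_E$. Together with (3.4), this gives
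$$\sum_k a_k(\bar p_k+\bar e_k)=\bar q,$$
which is the required relation. ∎

## 4. Gluing the charts

Write $S_h$ and $V_h$ for the étale neighbourhood and the space constructed from $h$. The space $V_h$ depends only on $S_h,Q_0,U_i,n_{ij},p_{ij},\sigma_i$ and $K$, and up to isomorphism these data form a set. So we can form the disjoint union $\mathcal V=\coprod V_h$.

**Proof of Theorem A(3).** The inclusion $F\to H'$ is representable and log étale. Indeed, given $T\to H'$, choose étale locally a fine chart $P\to M_T$ and lifts $c_{ij}\in P^{\rm gp}$ of the $\bar b_{ij}$. Then
$$F\times_{H'}T=T\times_{\mathbb A_P}\mathbb A_{P'},\qquad P'=P+\sum\mathbb Nc_{ij},$$
and this is log étale over $T$ because $P'^{\rm gp}=P^{\rm gp}$. Hence $\mathcal V\to H$ is representable and log étale.

For surjectivity, let $\varphi\in H(T)$, let $t\to T$ be a strict geometric point, and put $h=\varphi|_t$. An étale neighbourhood of $t$ maps to the functor $H'$ constructed from $h$. The $b_{ij}(\varphi)$ lie in $M_T$ at $t$, hence near $t$. So a smaller neighbourhood maps to $F$, and a still smaller one maps to $V_h$. ∎

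**Proposition 4.1.** *Under* (W), *the sheaf $H$ is a log algebraic space if and only if, for every geometric point $h$, the conditions $b_{ij}\in M$ hold on some open subfunctor of $H'$ containing $h$. In that case, after shrinking, the $V_h$ form a strict étale atlas of $H$, and $H$ is locally of finite presentation over $S$.*

*Proof.* Suppose the condition holds. Intersect $V_h$ with the largest open subfunctor of $H'$ contained in $F$. Then $V_h$ is open in $H\times_SS_h$ and still contains $h$, so $\mathcal V\to H$ remains surjective.

The product $V_h\times_HV_{h'}$ is open both in $V_h\times_SS_{h'}$ and in $S_h\times_SV_{h'}$. Hence $R=\mathcal V\times_H\mathcal V$ is a log algebraic space whose two projections are strict étale. The map $\underline R\to\underline{\mathcal V}\times_{\underline S}\underline{\mathcal V}$ is a monomorphism, because on each piece its composite to $\underline V_h\times_{\underline S}\underline S_{h'}$ is an open immersion.

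Thus $\underline R$ is an étale equivalence relation. The log structure of $\mathcal V$ descends to the algebraic space $\underline{\mathcal V}/\underline R$, and the result represents $\mathcal V/R=H$.

Conversely, suppose $H$ is a log algebraic space. Then so is $H'$, and the $b_{ij}$ are sections of $M_{H'}^{\rm gp}$. Apply (3.1) at $x_i$ to the strict geometric point of $H'$ underlying $h$. Since $p_{ij}$ is primitive at $x_i$, Lemma 2.1(3) shows that $b_{ij}$ lies in $M_{H'}$ at that point. It therefore does so on an open neighbourhood. ∎

**Proof of Theorem A(1).** Condition (P) survives the base change made in Section 2, by the first paragraph of Section 5.

For $\varphi\in H'(T)$, consider the image in $T$ of
$$O_i(\varphi)\cap\operatorname{Prim}(\bar p_{ij}).$$
By (P) it is open. These images commute with base change, so they define an open subfunctor of $H'$. This subfunctor contains $h$, because $x_i$ lies in the displayed set for $\varphi=h$. On it $b_{ij}\in M$, by (3.1) and Lemma 2.1(3). Intersect over all $i,j$ and apply Proposition 4.1. ∎

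## 5. Checking (P): proof of Theorem A(2)

**Base change.** Use the notation of Lemma 2.1. A primitive element of $B$ stays primitive in $B'$, by (3). A nonprimitive element stays nonprimitive, because $A\to A'$ is local. By (2), every primitive element of $B'$ comes from $B$. So, étale locally near a point where it is primitive, a section of $\overline M_{X_T}$ and its primitive locus are both pulled back from $X$. Hence (P) is stable under base change.

**Trivial $M_S$.** Here $\operatorname{Prim}(p)=U$, and $U\to S$ is universally open by flatness and local finite presentation.

**$\underline S=\operatorname{Spec}k$.** For each $x\in\operatorname{Prim}(p)$, the map $\operatorname{Spec}\kappa(x)\to\operatorname{Spec}k$ is universally open [EGA, 2.4.9]. So the image in (P) is a union of open sets.

**Log flat $\pi$.** The open set $\{p=0\}$ is contained in $\operatorname{Prim}(p)$. We show that it is dense in $\operatorname{Prim}(p)$ in every geometric fibre. Then $O\cap\operatorname{Prim}(p)$ has the same image as the open set $O\cap\{p=0\}$, and (P) follows from flatness.

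We may assume that $\underline S=\operatorname{Spec}k$ with $k$ algebraically closed. Let $p$ be primitive at $x$, and lift it locally to $M_X$. The set $\{\bar p=0\}$ is the locus where $\alpha(p)$ is invertible. Since $\underline X$ is reduced, it suffices to show that the germ of $\alpha(p)$ at $x$ is nonzero.

By the definition of log flatness [Ol, Definition 4.1], fppf locally there is a chart $Q\to P$ of $\pi$ for which $\underline X$ is flat over
$$\Lambda=k\otimes_{\mathbb Z[Q]}\mathbb Z[P].$$
Log smooth morphisms have such charts by [K, Theorem 3.5]. Localizing the monoids, we may assume that $Q/Q^*=A$ and $P/P^*=B$, the stalks of $\overline M_S$ and $\overline M_X$ at $x$. Changing $p$ by a unit, we may assume that $p\in P$.

Grade $P$ and $\Lambda$ by $B^{\rm gp}/A^{\rm gp}$. By Lemma 2.1(3), adding $p$ is a bijection from the elements of $P$ of degree $0$ to those of degree $[p]$. So multiplication by the monomial $\chi^p$ is an isomorphism $\Lambda_0\to\Lambda_{[p]}$.

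The annihilator of $\chi^p$ is thus a homogeneous ideal with no part in degree $0$. Every monomial of nonzero degree vanishes at $x$, so this annihilator lies in the prime of $\Lambda$ below $x$. Hence $\chi^p$ is nonzero in the localization at that prime. By flatness, $\alpha(p)$ is nonzero in the local ring at $x$. ∎

## 6. The counterexample

Let $\mathrm{pt}^\dagger$ be the standard log point over $\mathbb Z$. In this section $\underline X=\underline S$ and $Y=S\times\mathrm{pt}^\dagger$. The target of $\Phi$ is then $S$, and its source is
$$H(T)=\{m\in\Gamma(X_T,M_{X_T}):\alpha(m)=0\}.$$

**Proof of Theorem B(1).** Let $\underline X=\underline S=\operatorname{Spec}k[z]$ for a field $k$. Define the log structures by the charts
$$M_S:\ \mathbb N\tau,\quad \alpha(\tau)=0;\qquad\qquad M_X:\ \mathbb Nu\oplus\mathbb Nv,\quad \alpha(u)=z,\ \ \alpha(v)=0 .$$
Define $\pi$ by $\tau\mapsto u+v$. On characteristic monoids this is the diagonal $\mathbb N\to\mathbb N^2$ at the origin and an isomorphism elsewhere. So $\pi$ is integral. Since $\underline\pi$ is the identity, (W) holds.

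Let $T$ and $T'$ be $\underline S$ with the log structures given respectively by the charts
$$\mathbb N\tau\oplus\mathbb Nb\quad\supset\quad\mathbb N\tau\oplus\mathbb N(b+\tau),$$
where $\alpha$ kills every nonzero element. Then $M_{T'}\subset M_T$, giving $T\to T'\to S$. Consider
$$m=b+v=(b+\tau)-u\in H(T).$$

Where $z\neq0$, the section $u$ is a unit, so $m$ comes from $T'$ there. At the origin it does not: the stalk of $\overline M_{X_{T'}}$ is the free monoid on $u$, $v$ and $b+\tau$, which does not contain $(b+\tau)-u$.

Suppose $H$ were a log algebraic space. Then $m:T\to H$ gives a map $\gamma:\underline m^*M_H\to M_T$. Where $z\ne0$, the morphism $m$ factors through $T'$, so $\gamma$ lands in $M_{T'}$ there. The sheaves $\overline M_{T'}\subset\overline M_T$ are constant and $\{z\ne0\}$ is dense, so $\gamma$ lands in $M_{T'}$ everywhere. Hence $m$ factors through an $S$-morphism $T'\to H$, a contradiction. ∎

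The step of [Wi] that fails is the compatibility of minimal objects with pullback (Lemma 3.3 in the arXiv version). The construction there splits off the primitive part of a section, and this does not commute with restriction to open subsets. In our example, $\bar v$ is primitive at the origin but equals $\bar\tau$ elsewhere.

**Proof of Theorem B(2).** Sufficiency is Theorem A(1). For necessity, note that when $\underline\pi$ is an isomorphism, (P) says that every $\operatorname{Prim}(p)$ is open.

Suppose $H$ is representable. Working étale locally on $S$, let $p\in\Gamma(X,M_X)$ be primitive at $s$. Let $T=S\times\mathrm{pt}^\dagger$, with new generator $b$, and put $m=p+b\in H(T)$.

By (2.2), on an open subspace $H'\subset H$ containing the image of $T$, the universal section is $p+\mathbf b$ with $\mathbf b\in\Gamma(H',M_{H'}^{\rm gp})$. By Lemma 2.1(3), $\mathbf b$ lies in $M_{H'}$ at the image of $s$, hence on an open neighbourhood $H''$.

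Let $s'$ be a geometric point of the open set $m^{-1}(H'')$. Suppose that $\bar p=p'+a$ at $s'$, with $p'\in\overline M_{X,s'}$ and $0\ne a\in\overline M_{S,s'}$. Then $m|_{s'}$ comes from the sub-log structure with characteristic monoid $\overline M_{S,s'}\oplus\mathbb N(b+a)$. This gives a point of $H''$ at which $\mathbf b$ pulls back to $b$. But $b$ does not lie in that monoid, a contradiction. So $p$ is primitive on the neighbourhood $m^{-1}(H'')$ of $s$. ∎

## References

[AC] D. Abramovich and Q. Chen, *Stable logarithmic maps to Deligne–Faltings pairs II*, Asian J. Math. 18 (2014).

[ACGM] D. Abramovich, Q. Chen, W. D. Gillam and S. Marcus, *The evaluation space of logarithmic stable maps*, arXiv:1012.5416.

[C] Q. Chen, *Stable logarithmic maps to Deligne–Faltings pairs I*, Ann. of Math. 180 (2014).

[EGA] A. Grothendieck and J. Dieudonné, *Éléments de géométrie algébrique IV*, parts 2 and 3, Publ. Math. IHÉS 24 (1965) and 28 (1966).

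[G] W. D. Gillam, *Logarithmic stacks and minimality*, Internat. J. Math. 23 (2012); arXiv:1103.2140.

[GS] M. Gross and B. Siebert, *Logarithmic Gromov–Witten invariants*, J. Amer. Math. Soc. 26 (2013); arXiv:1102.4322.

[HR] J. Hall and D. Rydh, *Coherent Tannaka duality and algebraicity of Hom-stacks*, Algebra Number Theory 13 (2019); arXiv:1405.7680.

[K] K. Kato, *Logarithmic structures of Fontaine–Illusie*, in *Algebraic Analysis, Geometry, and Number Theory*, Johns Hopkins Univ. Press, 1989.

[Ol] M. Olsson, *Logarithmic geometry and algebraic stacks*, Ann. Sci. École Norm. Sup. 36 (2003).

[R] M. Romagny, *Composantes connexes et irréductibles en familles*, Manuscripta Math. 136 (2011); arXiv:0912.2605.

[Wi] J. Wise, *Moduli of morphisms of logarithmic schemes*, Algebra Number Theory 10 (2016), 695–735; arXiv:1408.0037. Statements and numbering refer to the arXiv version.
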